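\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\MZ}{{\rm MZ}}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\bx}{\mathbf x}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tp}{\mathsf T}

\title[The second term in the distribution of resonances]
{The second term in the distribution of scattering resonances
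for generic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resonances of $-\Delta+V$ on $\R^d$, $d\geq3$ odd, for potentials
supported by a ball. For a prevalent potential of class $\Cc^5$ on the closed
ball, real or complex, we obtain a two-term asymptotic formula for the number of
resonances in the dilates $r\Omega$ of a plane domain. The first term is given by
the Melrose-Zworski distribution. The second one is an explicit multiple of
$r^{d-1}\log r$ which does not depend on $V$. For a prevalent bounded potential,
the rescaled resonances converge exactly at the rate $(r^{-1}\log r)^\gamma$ on
test functions of class $\Cc^\gamma$, $0<\gamma\leq1$.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 35P25, 47A40, 47B80.

\noindent{\bf Keywords}: resonance, two-term Weyl law, random potential,
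scattering determinant.

\section{Introduction}

Let $d\geq3$ be odd and let $V$ be a bounded function on $\R^d$ supported by the
closed ball $\overline\B_a$ of center $0$ and radius $a$. The resonances of
$-\Delta+V$ are the poles of the meromorphic continuation of the cut-off resolvent
$\chi(-\Delta+V-\lambda^2)^{-1}\chi$ from the upper half-plane $\C_+$ to $\C$. All
but finitely many lie in the lower half-plane $\C_-$. We write $n_{V,\Omega}(r)$
for the number of resonances in $r\Omega$, with multiplicity, and $n_V(r)$ when
$\Omega$ is the closed unit disc. Our aim is to find the second term of these
functions, and the exact speed of equidistribution, for generic $V$.

We first recall what is known. Continue the function
$$\rho(z):=\log\frac{1+\sqrt{1-z^2}}{z}-\sqrt{1-z^2}$$
from $(0,1)$ to $\overline\C_+\setminus\{0\}$ and put
$$h_d(\theta):=\frac4{(d-2)!}\int_0^\infty
\frac{[-\Re\rho(se^{i\theta})]^+}{s^{d+1}}\,ds,\qquad
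c_d:=\frac d{2\pi}\int_0^\pi h_d(\theta)\,d\theta .$$
Let $H(te^{i\theta}):=t^dh_d(\theta)$ on $\overline\C_+$ and $H:=0$ on $\C_-$. The
{\it Melrose-Zworski distribution} $\mu_\MZ$ is the image of
$(2\pi c_d)^{-1}\Delta H$ under $z\mapsto-z$. This positive measure is homogeneous
of degree $d$. It is the sum of a positive multiple of $|x|^{d-1}dx$ on $\R$ and of
a measure on $\C_-$ with density $O(|z|^{d-2})$, see \cite[Section 2]{DN}. Put
$$\mu_{V,r}:=\frac1{c_da^dr^d}\sum_{z\text{ resonance}}\delta_{z/r},\qquad
\dist_{\Omega,\gamma}(\mu,\mu'):=\sup|\langle\mu-\mu',\varphi\rangle|,$$
where $\varphi$ has compact support in $\Omega$ and $\|\varphi\|_{\Cc^\gamma}\leq1$.

Zworski proved that $n_V(r)=O(r^d)$ for all $V$ \cite{Z2}, and that
$n_V(r)\sim c_da^dr^d$ for real radial $\Cc^2$ potentials with a jump at the
boundary \cite{Z1}. The constant was identified by Stefanov \cite{St}.
Christiansen showed that a complex potential may have no resonance \cite{C1}, and
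that the asymptotics $n_V(r)\sim c_da^dr^d$ determines the leading term in every
sector \cite{C2}. Dinh and Vu \cite{DV} obtained, for every $\eta>0$, the remainder
$O(r^{d-3/4+\eta})$ for Zworski's potentials and $O(r^{d-3/16+\eta})$ for generic
ones. Cunningham \cite{Cu} recently found analogues in even dimension. Dinh and
Nguy\^en \cite{DN} proved that $n_V(r)\sim c_da^dr^d$ implies
$\mu_{V,r}\to\mu_\MZ$, and gave a quantitative version. For generic $V$ it reads
\begin{equation}\label{e:DN}
n_{V,\Omega}(r)=\mu_\MZ(\Omega)c_da^dr^d+O(r^{d-1/16+\eta}),\qquad
\dist_{\Omega,\gamma}(\mu_{V,r},\mu_\MZ)=O(r^{-3\gamma/32+\eta}).
\end{equation}

We express genericity through a small random perturbation. Fix $\varepsilon_0>0$,
an integer $\beta\geq5$ and a real function $\phi\in\Cc^\infty_c(\B_1)$ of integral
$1$. Let $Z_j$ be the set of $p\in2^{-j}\mathbb Z^d$ with $|p|\leq1-2^{-j}$. Define
$W:=0$ outside $\overline\B_a$ and
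$$W(a\bx):=\varepsilon_0\Big(\omega_0+\sum_{j\geq1}2^{-(\beta+1)j}
\sum_{p\in Z_j}\omega_{j,p}\,\phi\big(2^j(\bx-p)\big)\Big)
\quad\text{for }|\bx|\leq1,$$
where $\omega_0$ and the $\omega_{j,p}$ are independent and uniformly distributed
in $[-1,1]$. The law of $W$ has compact support in $\Cc^\beta(\overline\B_a,\R)$.

The curve $\{\Re\rho=0\}$ in $\C_+$ has a polar equation $|z|=r_0(\theta)$, where
$r_0$ is positive, real analytic on $[0,\pi]$ and symmetric about $\pi/2$, see
\cite[Section 2]{DN}. Put
$$g_d(\theta):=\frac{4}{(d-1)!}\,r_0(\theta)^{1-d},\qquad
G(te^{i\theta}):=t^{d-1}g_d(|\theta|)\quad\text{for }|\theta|\leq\pi .$$
Let $\Omega$ be a bounded domain whose boundary is piecewise smooth and transverse
to $\R$. Near $\R$, the set $\partial\Omega\cap\C_-$ consists of finitely many
arcs. Let $p_j\in\R$ be the end point of the $j$-th arc, and $\alpha_j\in(0,\pi)$
its angle with $\R$, measured on the side of the arc where $\Omega$ lies. With
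$\mathbf n$ the outer normal, define
$$B(\Omega):=\frac1{2\pi}\Big(\int_{\partial\Omega\cap\C_-}
\frac{\partial G}{\partial\mathbf n}\,|dz|+\sum_jG(p_j)\cot\alpha_j\Big).$$
Here is our first result.

\begin{theorem}\label{T:1}
Let $V_0\in\Cc^5(\overline\B_a,\C)$, extended by $0$, and let $V:=V_0+W$. Then,
almost surely, every domain $\Omega$ as above satisfies
$$n_{V,\Omega}(r)=\mu_\MZ(\Omega)c_da^dr^d-B(\Omega)a^{d-1}r^{d-1}\log r
+O\big(r^{d-1}(\log r)^{7/8}\big)\quad\text{as }r\to\infty.$$
The same formula holds for $n_{V,\overline\Omega}(r)$.
\end{theorem}

\begin{corollary}\label{C:1}
Almost surely,
$$n_V(r)=c_da^dr^d-\frac{2a^{d-1}}{\pi(d-2)!}
\Big(\int_0^\pi\frac{d\theta}{r_0(\theta)^{d-1}}\Big)r^{d-1}\log r
+O\big(r^{d-1}(\log r)^{7/8}\big).$$
The formula of Theorem \ref{T:1} also holds for the sectors
$\{|z|<1,\ \theta_1<\arg(-z)<\theta_2\}$, $0\leq\theta_1<\theta_2\leq\pi$, with
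$$B=\frac1{2\pi(d-1)}\Big[g_d'(\theta_2)-g_d'(\theta_1)
+(d-1)^2\int_{\theta_1}^{\theta_2}g_d(\theta)\,d\theta\Big].$$
Here $\mu_\MZ$ is evaluated on the closed sector, and $g_d'(0)$, $g_d'(\pi)$ are
replaced by $0$.
\end{corollary}

The second result needs no regularity. It gives the exact order of the distances
in \eqref{e:DN}, including the Kantorovich-Wasserstein case $\gamma=1$.

\begin{theorem}\label{T:2}
Let $V_0\in L^\infty(\overline\B_a,\C)$ and $V:=V_0+W$. Then, almost surely, for
every bounded open set $\Omega$ and every $0<\gamma\leq1$,
$$\dist_{\Omega,\gamma}(\mu_{V,r},\mu_\MZ)\lesssim\Big(\frac{\log r}r\Big)^\gamma
\quad\text{for $r$ large}.$$
If $\Omega$ meets $\R$, the reverse inequality holds for every
$V\in L^\infty(\overline\B_a,\C)$.
\end{theorem}

Both theorems are deduced from explicit Borel conditions on $V$. So they hold on
sets which are prevalent in the sense of \cite{HSY}, hence dense, in
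$\Cc^\beta(\overline\B_a)$ and in $L^\infty(\overline\B_a)$ respectively, for real
as well as complex potentials. This notion of genericity differs from the one in
\cite{DV}, where the exceptional set is pluripolar in a finite-dimensional family.
We do not obtain our estimates in that setting. We also do not know whether
Theorem \ref{T:1} extends to merely bounded $V_0$, and the exponent $7/8$ is
probably not optimal.

Random perturbations were used by Sj\"ostrand \cite{S2} to count semiclassical
resonances in thin rectangles along $\R$. The idea of combining complex symmetry
with approximate point masses is his \cite{S1}, and the regularization of
determinants through singular values is as in \cite{HS}. Lemma \ref{l:AM} is a
version of the a priori bound of Aizenman and Molchanov \cite{AM}. Lemma
\ref{l:Szego} is a Szeg\H o theorem for symbols with zeros; see \cite{GO} for
non-vanishing symbols. Proposition \ref{p:main} replaces the scalar equations
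which describe the radial case in \cite{Z1,DV}.

\medskip\noindent{\it Notation and convention.}
By scaling we assume $a=1$, and we write $\B:=\B_1$ and $\Sb:=\partial\B$. We always
write $\lambda=x+iy=te^{i\theta}$ and $L:=\log r$. The space $\Hc_l$ of spherical
harmonics of degree $l$ has dimension $m_l$ and orthogonal projection $\Pi_l$. We
put $\nu_l:=l+d/2-1$, and an index $l$ in $\psi_l,k_l,\dots$ stands for $\nu_l$. For
an operator $Q$, we put $Q_{ll'}:=\Pi_lQ\Pi_{l'}$, and $Q^\tp$, $\|Q\|_1$, $\|Q\|_2$
are its transpose, trace norm and Hilbert-Schmidt norm. The mean of $f$ on $\Sb$
is $\langle f\rangle$. The constants $c,C>0$ and those implicit in
$\lesssim,\asymp$ may depend on $V$ and $\Omega$, but not on $r,\lambda$ or the
indices.

\section{Properties of some special functions}

For $\lambda\in\C_+$ and $\nu>0$, put
$$k_\nu:=\sqrt{\nu^2-\lambda^2}\ \ (\Re k_\nu>0),\qquad
\psi_\nu:=-\nu\Re\rho(\lambda/\nu),\qquad \nu^*:=t/r_0(\theta).$$
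Note that $|k_\nu|^2\geq ty$ and that $\nu^*$ is Lipschitz. With $C_d:=4/(d-2)!$,
we have
$$H=C_d\int_0^\infty\nu^{d-2}\psi_\nu^+\,d\nu,\qquad
G=C_d\int_0^{\nu^*}\nu^{d-2}\,d\nu .$$

\begin{lemma}\label{l:psi}
\begin{enumerate}
\item The function $\nu\mapsto\psi_\nu$ is decreasing and concave, and tends to $y$
as $\nu\to0$. Its zero $\nu^*$ lies in $(t,10t)$, and $\psi_\nu\leq-\nu$ for
$\nu\geq10t$.
\item If $\nu\lesssim t$, then
$|\partial_x\psi_\nu|+\nu y/t^2\lesssim-\partial_\nu\psi_\nu\lesssim1$. If
$\nu\geq t$, then $-\partial_\nu\psi_\nu\gtrsim\sqrt{y/t}$.
\item We have $|\nabla\psi_\nu|=|k_\nu|/t$, and
$\partial_x\psi_\nu,\partial_y\psi_\nu\geq0$ when $x\geq0$. Moreover,
$\psi_\nu(\tau\lambda)\leq\psi_\nu(\lambda)-(1-\tau)y$ for $0<\tau\leq1$.
\end{enumerate}
\end{lemma}
\proof
Write $(\nu+k_\nu)/\lambda=e^{p+iq}$ with $p>0$. Then $\nu/\lambda=\cosh(p+iq)$,
$\psi_\nu=\Re k_\nu-\nu p$ and
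$$\partial_\nu\psi_\nu=-p,\qquad\partial^2_\nu\psi_\nu=-\Re k_\nu^{-1},\qquad
(\partial_x-i\partial_y)\psi_\nu=k_\nu/\lambda=\sinh(p+iq).$$
For $\nu\geq10t$ we get $\psi_\nu\leq\nu(1.01-\log10)$. For $\nu=t$, the function
$\psi_\nu$ vanishes at $\theta=0$, is symmetric about $\pi/2$, and has derivative
$-\Im k_\nu>0$ in $\theta\in(0,\pi/2)$. This gives (1). Assertion (2) follows from
$|\partial_x\psi_\nu|\leq\sinh p$, $\nu y/t^2=\sinh p\,|\sin q|$ and
$\nu^2/t^2=\sinh^2p+\cos^2q$. For (3), use that $q\in[-\pi/2,0]$ when $x\geq0$, and
that $t\partial_t\psi_\nu=\Re k_\nu\geq y$.
\endproof

Given a real constant $c_*$, define
\begin{equation}\label{e:Y}
\ell_\nu:=\max(1,\log|k_\nu|+c_*),\qquad
Y:=C_d\int_0^\infty\nu^{d-2}\min(\psi_\nu^+,\ell_\nu)\,d\nu .
\end{equation}
The function $Y$ is locally Lipschitz on $\overline\C_+$ and vanishes on $\R$.

\begin{lemma}\label{l:Y}
\begin{enumerate}
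\item For $t\geq2$, up to errors $O(t^{d-2}\log t)$,
$$2\sum_lm_l\psi_l^+=H\qquad\text{and}\qquad2\sum_lm_l(\psi_l-\ell_l)^+=H-Y.$$
\item Let $r$ be large and $t\lesssim r$. Then $0\leq Y\lesssim r^{d-1}\min(y,L)$ and
$|\partial_xY|\lesssim r^{d-2}L$. If also $y\geq r/L$, then
$$Y=LG+O(r^{d-1}\log L),\qquad\nabla Y=L\nabla G+O(r^{d-2}\log L).$$
\end{enumerate}
\end{lemma}
\proof
(1) The $\nu_l$ are half-integers and $2m_l=C_d\nu_l^{d-2}(1+O(\nu_l^{-2}))$. By
Lemma \ref{l:psi}, the derivative of $\nu^{d-2}\psi_\nu^+$ has total variation
$O(t^{d-2})$. So the first formula is the midpoint rule. The second one follows
because $\nu^{d-2}\min(\psi_\nu^+,\ell_\nu)$ has total variation $O(t^{d-2}\log t)$.

(2) The bound for $Y$ is clear. We have
$$\nabla Y=C_d\int_{0<\psi_\nu<\ell_\nu}\nu^{d-2}\nabla\psi_\nu\,d\nu
+C_d\int_{\psi_\nu>\ell_\nu}\nu^{d-2}\nabla\ell_\nu\,d\nu .$$
The second term vanishes if $y\leq1$, and is $O(r^{d-2}\log(2t/y))$ otherwise. In
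the first one, take $\psi_\nu\in(0,CL)$ as the variable. Lemma \ref{l:psi}(2) gives
the bound for $\partial_xY$. If $y\geq r/L$, then $\ell_\nu=L+O(\log L)$, and
$0<\psi_\nu<CL$ forces $\nu^*-\nu=O(L^2)$. For such $\nu$, we have
$\nabla\psi_\nu/|\partial_\nu\psi_\nu|=\nabla\nu^*+O(L^C/r)$. The last two formulas
follow.
\endproof

For $\nu$ a positive half-integer, define $\Phi_\nu$ and $\sigma_\nu$ by
$$J_\nu(\lambda)=(2\pi k_\nu)^{-1/2}e^{-\nu\rho(\lambda/\nu)}\Phi_\nu(\lambda),\qquad
\sigma_\nu:=\int_0^1|J_\nu(\lambda\tau)|^2\tau\,d\tau .$$

\begin{lemma}\label{l:Bessel}
On $\C_+$, we have $|\Phi_\nu|\lesssim1$, $\sigma_\nu\lesssim e^{2\psi_\nu}/t$ and
$\big||\Phi_\nu|-1\big|\lesssim\nu^{-1}+t/(y|k_\nu|)$. For $t$ large and
$\nu\lesssim t$, we have
\begin{equation}\label{e:ODE}
|J_\nu(\lambda\tau)|^2\lesssim t\sigma_\nu\quad\text{when }|\tau-1|\leq1/t .
\end{equation}
If moreover $\psi_\nu\geq\log t$, then $|\Phi_\nu|\geq1/2$, and hence
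$\sigma_\nu\gtrsim e^{2\psi_\nu}/t^2$.
\end{lemma}
\proof
By symmetry, let $x\geq0$. Write $\xi:=\nu\rho(\lambda/\nu)=\frac23u^{3/2}$ with
$-\pi\leq\arg u\leq0$. Olver's uniform expansion \cite[(4.24)]{O1},
\cite[Ch.~11]{O2} says that, as $\nu\to\infty$,
$$\Phi_\nu=A+O(1/\nu),\qquad A:=2\sqrt\pi\,u^{1/4}e^\xi{\rm Ai}(u),$$
uniformly in the quadrant. The function $A$ is bounded. It is $1+O(1/|\xi|)$ if
$\arg u\geq-2\pi/3$, and $1+O(1/|\xi|+e^{2\Re\xi})$ otherwise. In both cases
$|A-1|\lesssim1/\dist(\xi,i\R_+)$. This distance is at least $|\psi_\nu|$. It is
also at least $y|k_\nu|/(4t)$ by Koebe's theorem, because $\rho$ is injective on
$\C_+$ and omits $i\R_+$, see \cite[Section 2]{DV}. This proves the claims on
$\Phi_\nu$ for large $\nu$. For the remaining $\nu$, use the expansions of $J_\nu$ at
$0$ and at infinity, and $y\geq\psi_\nu$.

Next, $|J_\nu(\lambda\tau)|^2\lesssim e^{2\psi_\nu(\lambda)}|\nu^2-t^2\tau^2|^{-1/2}$
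gives the upper bound for $\sigma_\nu$. Finally, in the variable $t(\tau-1)$, Bessel's
equation has bounded coefficients on $[-1,1]$. So a solution is controlled on
$[-1,1]$ by its $L^2$ norm on $[-1,0]$. This is \eqref{e:ODE}.
\endproof

For $y\geq1$, put
\begin{equation}\label{e:eps}
y_*:=\min(y,t/y),\qquad\epsilon:=y_*^{1/2}/y,\qquad
\Lambda_\nu:=\max\big(1,e^{\psi_\nu}/|k_\nu|\big).
\end{equation}
We call $\nu\leq12t$ {\it glancing} if $|\nu-|x||\leq t\epsilon$. Otherwise,
$\kappa:=|k_\nu|/t$ satisfies $1\gtrsim\kappa^2\gtrsim\max(\epsilon,y/t)$. By
considering the two possible values of $y_*$, we get
\begin{equation}\label{e:kappa}
\kappa^2\gtrsim1/y_*,\qquad1/(y\kappa)\lesssim\epsilon,\qquad
y\kappa^2\gtrsim y^{1/3}.
\end{equation}

\begin{lemma}\label{l:block}
Let $t$ be large, $y\geq1$, and let $\nu,\nu'$ be non-glancing half-integers. For
every $\Cc^1$ function $f$ on $[0,1]$ with values in a Banach space,
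$$\int_0^1f(\tau)J_\nu(\lambda\tau)J_{\nu'}(\lambda\tau)\tau\,d\tau
=f(1)\frac{J_\nu(\lambda)J_{\nu'}(\lambda)}{k_\nu+k_{\nu'}}
+O\big(\epsilon\Lambda_\nu\Lambda_{\nu'}\|f\|_{\Cc^1}\big).$$
\end{lemma}
\proof
Complex conjugation reduces the problem to $x\geq0$. Let $\Gamma_\tau$ be the path
from $0$ to $\tau\lambda$ which follows first $\R_+$ or $i\R_+$, and then the
direction $e^{i\pi/4}$. The left-hand side equals $f(1)I(1)-\int_0^1f'I\,d\tau$,
where
$$I(\tau):=\lambda^{-2}\int_{\Gamma_\tau}J_\nu(z)J_{\nu'}(z)z\,dz.$$
In view of the Cauchy-Schwarz inequality, we study the measure
$M_\tau:=t^{-2}|J_\nu(z)|^2|z||dz|$ on $\Gamma_\tau$. By Lemma \ref{l:Bessel},
$$M_\tau\lesssim t^{-2}e^{2\psi_\nu(z)}\frac{|dz|}{|\nabla\psi_\nu(z)|},\qquad
\frac1{|\nabla\psi_\nu(z)|}\leq\Big(\frac t{|z-\nu|}\Big)^{1/2}.$$
By Lemma \ref{l:psi}(3), $\psi_\nu$ is non-decreasing along $\Gamma_\tau$, with
derivative at least $|\nabla\psi_\nu|/\sqrt2$ outside $\R$.

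Let $s$ be the arc length from $z$ to $\tau\lambda$ and let $c$ be small. We call
$(\tau,z)$ {\it near} if $1-\tau\leq c\kappa^2$ and $s\leq cy$, and {\it far}
otherwise. Recall that $|\lambda-\nu|\asymp t\kappa^2\gtrsim y$. So at near points
$\Im z\geq y/2$, $|\nabla\psi_\nu(z)|\asymp\kappa$ and
$$\psi_\nu(\lambda)-\psi_\nu(z)\gtrsim(1-\tau)y+\kappa s.$$
Hence the near points have mass $O(\Lambda_\nu^2/y)$ for $\int_0^1M_\tau\,d\tau$.

At far points, monotonicity and \eqref{e:kappa} give
$\psi_\nu(\lambda)-\psi_\nu(z)\gtrsim y^{1/3}$. We claim that they have mass
$O(\epsilon^2\Lambda_\nu^2)$, both for $M_1$ and for $\int_0^1M_\tau\,d\tau$. If
$y\geq t^{1/2}$, the mass is $O(te^{-cy^{1/3}}\Lambda_\nu^2)$, which suffices. Let
$y<t^{1/2}$. On the real segment $\psi_\nu\leq0$, so its mass is
$O(1/t)=O(\epsilon^2)$. On the oblique segment, $z=\tau\lambda-se^{i\pi/4}$ with
$s\leq\sqrt2y$. For fixed $s$, the integral in $\tau$ of $(t/|z-\nu|)^{1/2}$ is
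bounded, and its value at $\tau=1$ is $O(y^{1/4})$. So this segment contributes
$O(y^2e^{-cy^{1/3}}\Lambda_\nu^2)$. The claim follows.

We deduce that $\int_0^1|I|\,d\tau\lesssim\epsilon\Lambda_\nu\Lambda_{\nu'}$, and that
the part $s>cy$ of $I(1)$ is admissible. On the part $s\leq cy$, write
$J_\nu J_{\nu'}z=e^Fb$ with $F:=-\nu\rho(z/\nu)-\nu'\rho(z/\nu')$, and let
$\kappa':=|k_{\nu'}|/t$. On the disc of center $\lambda$ and radius $y/2$, we have
$|b|\lesssim(\kappa\kappa')^{-1/2}$ and $|F'|\lesssim\kappa+\kappa'$. On the path,
$F'=(k_\nu(z)+k_{\nu'}(z))/z$ has modulus $\asymp\kappa+\kappa'$, since its two terms
lie in the same quadrant. Cauchy's estimates give
$|(b/F')'|\lesssim y^{-1}(\kappa\kappa')^{-1/2}(\kappa+\kappa')^{-1}$ there. Now
integrate $(e^F)'\,b/F'$ by parts. The end point $\lambda$ gives the main term. The
other end point and the remaining integral contribute
$O(\Lambda_\nu\Lambda_{\nu'}/(y\kappa))$, which is admissible by \eqref{e:kappa}.
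\endproof

\section{Properties of some determinants}

We begin with two lemmas on matrices.

\begin{lemma}\label{l:AM}
Let $A$ be a complex $N\times N$ matrix with $A^\tp=A$. Let $\xi_1,\dots,\xi_N$ be
independent and uniform in $[-1,1]$. Then $\|(A+\diag\xi)^{-1}\|\leq Ns$ outside an
event of probability at most $CN^2s^{-1/2}$, with $C$ absolute.
\end{lemma}
\proof
For complex $(p_0,p_1)\neq0$, the event
$|p_0+p_1\xi_i|\leq\eta\max(|p_0|,|p_1|)$ has probability at most $2\eta$. Let
$i\neq j$ and fix the other variables. The determinant of $A+\diag\xi$ is
$p=p_{00}+p_{10}\xi_i+p_{01}\xi_j+p_{11}\xi_i\xi_j$, and almost surely
$\|p\|:=\max|p_{\cdot\cdot}|\neq0$. Using the first remark twice, we see that
$|p|\leq\eta\|p\|$ has probability at most $4\sqrt\eta$. The $(i,j)$ cofactor $q$
does not depend on $\xi_i,\xi_j$. By symmetry and the Desnanot-Jacobi identity,
$q^2=p_{10}p_{01}-p_{00}p_{11}$, so $|q|\leq\sqrt2\|p\|$. Thus the entry $q/p$ of the
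inverse exceeds $s$ in modulus with probability $O(s^{-1/2})$. A diagonal entry has
the form $p_1/(p_0+p_1\xi_i)$ and satisfies the same bound. Sum over the entries.
\endproof

If $f\in\Cc^j(\Sb)$, Jackson's theorem approximates $f$ by polynomials of degree
less than $|l-l'|$, which have zero $(l,l')$ block. Hence
\begin{equation}\label{e:Jackson}
\|f_{ll'}\|\lesssim(1+|l-l'|)^{-j}\|f\|_{\Cc^j}.
\end{equation}
We say that $v\in\Cc^5(\Sb)$ is {\it non-degenerate} if $\{|v|\leq s\}$ has measure
$O(s)$ as $s\to0$.

\begin{lemma}\label{l:Szego}
Let $v$ be non-degenerate, $t$ large and $1/t\leq\epsilon\leq1$. Put
$j_0:=(\log t)^{1/4}$ and $\fn:=j_0\epsilon t^{d-1}$. Let
$\Hc:=\bigoplus_{l<n}\Hc_l$ with $n\leq11t$, and let $P$ be the sum of the $\Pi_l$
over at most two intervals of indices $l<n$. Let $M=PvP+(I-P)+F+Q+R$ be an operator
on $\Hc$ such that $\|M^{\pm1}\|\leq t^C$ and
$$\rank F\lesssim\fn,\qquad\sum_{l,l'}\sqrt{m_lm_{l'}}\,\|Q_{ll'}\|
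\lesssim\frac\fn{\log t},\qquad\|R\|\lesssim\epsilon .$$
Then $\log|\det M|=\langle\log|v|\rangle\rank P+O(\fn\log t)$.
\end{lemma}
\proof
Let $P^\perp:=I-P$ on $L^2(\Sb)$ and $\Hc':=(I-P)\Hc$. We compare the operators
$$N_0:=v\oplus I\ \text{ on }L^2(\Sb)\oplus\Hc',\qquad
N:=(M-R)\oplus P^\perp vP^\perp\ \text{ on }\Hc\oplus P^\perp L^2(\Sb).$$
These two spaces are the same, and $N-N_0=F+Q-PvP^\perp-P^\perp vP$. For
$s\geq\epsilon$, put $\omega:=(N_0^*N_0+s^2)^{1/2}$. The kernel of $\Pi_l$ is constant
on the diagonal and $\langle(|v|+s)^{-1}\rangle\lesssim\log t$. Therefore
$\|\omega^{-1/2}\Pi_l\|_2^2\lesssim m_l\log t$, and
$\|\omega^{-1/2}Q\omega^{-1/2}\|_1\lesssim\fn$.

The operator $PvP^\perp+P^\perp vP$ has $O(j)$ blocks with $|l-l'|=j$, each of rank
$O(t^{d-2})$ and norm $O(j^{-5})$. Those with $j\leq j_0$ add up to an operator of
rank $O(j_0t^{d-2})$. After multiplication by $\omega^{-1/2}$ on both sides, the
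others have total trace norm at most a constant times
$$\sum_{j_0<j\leq t}j^{-4}t^{d-2}\log t+\sum_{j>t}j^{-4}t^{d-1}\lesssim j_0t^{d-2}.$$
In the second sum we used $\omega\geq1/t$.

Write $\widehat N:=\left(\begin{smallmatrix}0&N\\N^*&0\end{smallmatrix}\right)$. We have
shown that $\widehat N-\widehat N_0=\omega^{1/2}(E_1+E_2)\omega^{1/2}$, with $E_1,E_2$
self-adjoint and $\rank E_1+\|E_2\|_1\lesssim\fn$. Moving the large eigenvalues of
$E_2$ into $E_1$, we can assume $\|E_2\|\leq1/2$. Since
$\omega^{-1/2}(\widehat N_0+is)\omega^{-1/2}$ is unitary, the perturbation $E_2$ changes
$(\widehat N_0+is)^{-1}$ by $O(\fn/s)$ in trace norm. So does $E_1$, because it gives a
change of rank $O(\fn)$ and of norm at most $2/s$.

For an operator on $\Hc$ with singular values $s_j$, put
$f(s):=\sum_js^2/(s_j^2+s^2)$. Compress the two resolvents to $\Hc\oplus\Hc$ and take
the imaginary part of the trace. We get
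$$f_{M-R}(s)=f_0(s)+O(\fn),\qquad
f_0(s):=\Big\langle\frac{s^2}{|v|^2+s^2}\Big\rangle\rank P
+\frac{s^2}{1+s^2}\dim\Hc'\lesssim st^{d-1}.$$
Adding $R$ moves each $s_j$ by $O(\epsilon)$, so it multiplies $f(s)$ by
$1+O(\epsilon/s)$. Hence $f_M=f_0+O(\fn)$ for $s\geq\epsilon$.

The derivative of $\frac12\log\det(M^*M+s^2)$ is $f_M(s)/s$. Integrating from $\epsilon$
to a large power of $t$, we obtain
$$\log\det(M^*M+\epsilon^2)=\langle\log(|v|^2+\epsilon^2)\rangle\rank P
+\log(1+\epsilon^2)\dim\Hc'+O(\fn\log t).$$
It remains to remove $\epsilon$. On the right this costs $O(\epsilon t^{d-1})$, as $v$
is non-degenerate. On the left, since $s_j\geq t^{-C}$, it costs
$\sum\log(1+\epsilon^2/s_j^2)\lesssim f_M(\epsilon)\log t\lesssim\fn\log t$.
\endproof

We turn to the scattering determinant $s_V$. Let $R_0$ be the free resolvent
restricted to $L^2(\B)$. It is symmetric, its norm is $O(1/t)$ for $y\geq-5$
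\cite[Theorem 3.1]{DZ}, and at most $1/(ty)$ for $y>0$ by the spectral theorem. For $t$
large, $T_V:=V(I+R_0V)^{-1}$ is therefore symmetric and uniformly bounded. Define an
isometry $U:L^2(\Sb)\to L^2(\B)$ by
$$Uf(\bx):=\sigma_l^{-1/2}|\bx|^{1-d/2}J_{\nu_l}(\lambda|\bx|)f(\bx/|\bx|)
\quad\text{for }f\in\Hc_l,$$
and put
$$\Sigma:=\sum_l\sigma_l\Pi_l,\qquad X:=-i\pi U^\tp T_VU,\qquad
K:=\Sigma^{1/2}X\Sigma^{1/2}.$$
The operator $K$ is holomorphic in $\lambda$. We have
$R_0(\lambda)-R_0(-\lambda)=i\pi U\Sigma U^\tp$, and
$$s_V=\det\big[(I+R_0(\lambda)V)^{-1}(I+R_0(-\lambda)V)\big]=\det(I+K),$$
see \cite[Chapter 3]{DZ}. The function $s_V$ is meromorphic on $\C$. With finitely many
exceptions, its zeros in $\overline\C_+$ are the opposites of the resonances, with
multiplicity. Define
$$w:=\log|s_V|-H\quad\text{on }\C_+.$$

Lemmas \ref{l:psi} and \ref{l:Bessel} and the identity
$\sigma_l(\bar\lambda)=\sigma_l(\lambda)$ give $\|K\|\lesssim e^{2|y|}/t$ and
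$\|K\|_1\lesssim e^{2|y|}t^{d-2}$. So, for $t$ large,
\begin{equation}\label{e:strip}
s_V\neq0\ \text{ if }0\leq y\leq\tfrac13\log t,\qquad
|\log s_V|\lesssim t^{d-2}\ \text{ if }|y|\leq5 .
\end{equation}
In particular, $|w|\lesssim t^{d-1}$ when $0<y\leq5$.

Let $D:=\sum e^{\psi_l^+}\Pi_l$ and $P_n:=\sum_{l<n}\Pi_l$. Let $M_n$ be the compression
of $D^{-1}(I+K)D^{-1}$ to the range of $P_n$, so that $\|M_n\|\lesssim1$. Put $w_0:=0$ and
$$w_n:=\log|\det M_n|=\log|\det(I+P_nKP_n)|-2\sum_{l<n}m_l\psi_l^+ .$$
This function is subharmonic where $\nu^*>\nu_{n-1}$.

Given constants $C_0$ and $t_0$, a point $\lambda$ with $y\geq1$ and $t\geq t_0$ is
{\it good} if $\|M_n^{-1}\|\leq t^{C_0}$ for all $n\leq12t$, and {\it bad} otherwise. We
call $V$ {\it tame} if, for some $C_0$ and $t_0$, the function $t^{2d}$ is integrable on
the set of bad points. This is a Borel condition on $V$.

\begin{proposition}\label{p:tame}
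For every $V_0\in L^\infty(\overline\B,\C)$, the potential $V=V_0+W$ is almost surely
tame.
\end{proposition}
\proof
Fix $\lambda$ with $y\geq1$ and $t$ large, and $n\leq12t$. Let $N:=\rank P_n$, and let
$A(V)$ be the compression of $\Sigma^{-1}+X$ to the range of $P_n$. In a real orthonormal
basis, it is a symmetric matrix. We will show that $\|A(V)^{-1}\|\leq t^C$ outside an
event of probability $O(t^{-2d-4})$. All constants in this proof are deterministic.

This is enough. Indeed, let $\Theta:=\min(\Sigma,1)^{1/2}$. Then $A=\Theta^{-2}+X'$ with
$\|X'\|\lesssim1$, and the resolvent identity gives
$$\Theta^{-1}A^{-1}\Theta^{-1}=I-\Theta X'\Theta+\Theta X'A^{-1}X'\Theta .$$
We have $M_n^{-1}=D\Sigma^{-1/2}A^{-1}\Sigma^{-1/2}D$, and
$D\Sigma^{-1/2}\lesssim t\Theta^{-1}$ by Lemma \ref{l:Bessel}. So $\lambda$ is bad with
probability $O(t^{-2d-3})$ for a suitable $C_0$, and Fubini's theorem applies.

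Choose $h=2^{-j}\asymp t^{-C_1}$, with $C_1$ large to be fixed. Cut $[-1,1]$ into
intervals of length $2h^{d+1}$. For $p\in Z_j$, write
$\omega_{j,p}=\omega'_p+h^{d+1}\xi_p$, where $\omega'_p$ is the center of the interval
containing $\omega_{j,p}$. The $\xi_p$ are uniform in $[-1,1]$, and independent of each
other, of the $\omega'_p$ and of the other variables. We condition on everything but the
$\xi_p$. Then
$$V=V'+\eta\sum_{p\in Z_j}\xi_p\,\phi\big((\cdot-p)/h\big),\qquad
\eta:=\varepsilon_0h^{\beta+d+2},$$
with $V'$ fixed and $\|V-V'\|_\infty\lesssim\eta$. Put $F:=(I+R_0V')^{-1}UP_n$. From the
identity $T_V-T_{V'}=(I+VR_0)^{-1}(V-V')(I+R_0V')^{-1}$, we get
$$A(V)=A(V')-i\pi F^\tp(V-V')F+O(\eta^2).$$

For $u\in\C^N$, the function $f:=Fu$ satisfies $\|f\|_{L^2(\B)}\asymp|u|$. The formula
$f=Uu-R_0V'f$ extends it to a solution of $(-\Delta+V'-\lambda^2)f=0$ in $\B_{1+1/t}$,
with $L^2$ norm $O(|u|)$ by \eqref{e:ODE}. Interior elliptic estimates at scale $1/t$ give
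$\|f\|_{\Cc^1(\overline\B)}\lesssim t^{d/2+1}|u|$. For $C_1$ large, it follows that
$\max_{Z_j}|f|\gtrsim|u|$.

Choose $p_1,\dots,p_N\in Z_j$ maximizing the modulus of the determinant of the map
$E:u\mapsto(Fu(p_i))_i$. By Cramer's rule, $|f|\leq\sum_i|f(p_i)|$ on $Z_j$. So
$\|E^{-1}\|\lesssim N^{1/2}$. We now also condition on the $\xi_p$ with
$p\notin\{p_1,\dots,p_N\}$. Replacing the bumps at the $p_i$ by point masses, we obtain
$$A(V)=-i\pi\eta h^d\Big[E^\tp\big(A'+\diag(\xi_{p_i})\big)E+O(ht^{C})\Big],$$
where $A'$ is a fixed symmetric matrix and $C$ does not depend on $C_1$. By Lemma
\ref{l:AM}, outside an event of probability $O(t^{-2d-4})$, the first term in the bracket
has an inverse of norm at most $t^{C'}$, with $C'$ independent of $C_1$. Take
$C_1>C+C'$. Then $\|A(V)^{-1}\|\lesssim t^{C'}/(\eta h^d)$, which is a power of $t$.
\endproof

\begin{lemma}\label{l:wn}
Let $V$ be tame. If $\lambda$ is good, $t$ is large and $0\leq n\leq11t$, then
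\begin{align}
|w_{n+1}-w_n|&\lesssim t^{d-2}\log t,\label{e:incr}\\
|w-w_n|&\lesssim t^{d-2}\log t\,\big(|\nu^*-n|+\sqrt{t/y}\,\log t\big).\label{e:wwn}
\end{align}
For $n=\lfloor11t\rfloor$, we have $\log|s_V|=\log|\det(I+P_nKP_n)|+O(1)$.

Moreover, on a unit disc in $\{y\geq1\}$ whose center has large modulus $t$, the
integrals over the bad points of $|w|$ and of $|w_n|$, $n\leq11t$, are $O(1)$.
\end{lemma}
\proof
The Schur complement of $M_n$ in $M_{n+1}$ has size $m_n$ and norm $O(t^{C_0})$. Its
inverse is a block of $M_{n+1}^{-1}$. This gives \eqref{e:incr}.

Suppose that $\nu^*+C\sqrt{t/y}\,\log t\leq n\leq11t$ with $C$ large. By Lemmas
\ref{l:psi} and \ref{l:Bessel},
$$\|D^{-1}(I+K)D^{-1}-M_n\oplus I\|_1\lesssim\sum_{l\geq n}m_le^{\psi_l}\leq t^{-C_0-1}.$$
So $\log|s_V|-2\sum m_l\psi_l^+=w_n+O(1)$. This proves the third assertion. With
\eqref{e:incr} and Lemma \ref{l:Y}(1), it also proves \eqref{e:wwn}.

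Finally, let $u$ be $\log|s_V|$ or $\log|\det(I+P_nKP_n)|$. This function is subharmonic,
at most $\sum m_l\log(1+C\sigma_l)\lesssim t^d$, and at least $-Ct^d$ at good points. The
bad points of the disc have area $O(t^{-2d})$, so every point of the disc is within
distance $1/4$ of a good point. By the Poisson-Jensen formula, the $L^2$ norm of $u$ on
the disc is $O(t^d)$. We conclude by the Cauchy-Schwarz inequality.
\endproof

\begin{proposition}\label{p:main}
Let $V\in\Cc^5(\overline\B,\C)$ be tame, with $v:=V|_\Sb$ non-degenerate. Define $Y$ by
\eqref{e:Y} with $c_*:=\log2-\frac12\langle\log|v|\rangle$. At good points with $t$ large,
$$|w+Y|\lesssim\epsilon\,t^{d-1}(\log t)^{5/4},$$
where $\epsilon$ is given by \eqref{e:eps}.
\end{proposition}
\proof
Let $n:=\lfloor11t\rfloor$, and let $j_0,\fn$ be as in Lemma \ref{l:Szego}. We only
consider $l<n$. Put $b_l:=(-i\pi/2)^{1/2}k_l^{-1/2}J_{\nu_l}(\lambda)$, so that
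$|b_l|=e^{\psi_l}|\Phi_l|/(2|k_l|)\lesssim\Lambda_l$. We first show that, on the
non-glancing indices,
\begin{equation}\label{e:K}
K_{ll'}=b_lb_{l'}v_{ll'}+\Lambda_l\Lambda_{l'}R'_{ll'}\quad\text{with }\|R'\|\lesssim\epsilon .
\end{equation}
We have $\|T_V-V\|\lesssim1/(ty)$ and $\sigma_l\lesssim t\Lambda_l^2$. So we may replace
$T_V$ by $V$, which gives the blocks
$$-i\pi\int_0^1V(\tau\,\cdot)_{ll'}J_{\nu_l}(\lambda\tau)J_{\nu_{l'}}(\lambda\tau)\tau\,d\tau .$$
Apply Lemma \ref{l:block} and \eqref{e:Jackson}. Since $k_l$ and $k_{l'}$ lie in the same
quadrant,
$$\Big|\frac{2\sqrt{k_l}\sqrt{k_{l'}}}{k_l+k_{l'}}-1\Big|
\leq\frac{|\nu_l^2-\nu_{l'}^2|}{|k_l+k_{l'}|^2}\lesssim\frac{|l-l'|}y .$$
Thus the remaining contribution to $R'_{ll'}$ is $O(\epsilon(1+|l-l'|)^{-4})$. Schur's test
gives \eqref{e:K}.

Call $l$ {\it exceptional} if $\nu_l$ is glancing or if
$|\psi_l-\log t|\leq j_0+\log y_*$. Call the other indices {\it large} or {\it small}
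according as $\psi_l>\log t$ or $\psi_l<\log t$. The large indices form at most two
intervals. By Lemma \ref{l:psi}(2), the sum of the $\nu_l$ for which $\psi_l$ lies in a
given unit interval is $O(t^2/y)$. Since $m_l\lesssim t^{d-3}\nu_l$, we get, with
$e_l:=\exp(-\frac12|\psi_l-\log t|)$,
\begin{equation}\label{e:count}
\sum_{l\text{ exceptional}}m_l\lesssim\fn,\qquad
t^{d-3}\sum_{l\text{ not exceptional}}\nu_le_l\lesssim e^{-j_0/2}\,\frac{t^{d-1}}y
\lesssim\frac\fn{\log t}\cdot
\end{equation}
By \eqref{e:kappa} and Lemma \ref{l:Bessel}, a large index satisfies
$|b_l|\asymp\Lambda_l$, $|b_l|^{-1}\lesssim e_l$ and $\psi_l>\ell_l$. A small index satisfies
$\Lambda_l=1$, $|b_l|\lesssim e_l$ and $\psi_l<\ell_l$.

Let $D'$ be the diagonal operator equal to $b_l$, $1$ or $e^{\psi_l^+}$ on $\Hc_l$ for $l$
large, small or exceptional. Put $M:=D'^{-1}P_n(I+K)P_nD'^{-1}$. As $\lambda$ is good and
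$\|(D'D^{-1})^{\pm1}\|\lesssim t$, we have $\|M^{\pm1}\|\leq t^C$. Let $P$ be the projection
on the large indices. By \eqref{e:K},
$$M=PvP+(I-P)+F+Q+R.$$
Here $F$ collects the exceptional rows and columns, $\|R\|\lesssim\epsilon$, and $Q$ involves
only non-exceptional indices, with $\|Q_{ll'}\|\lesssim(e_l+e_{l'})(1+|l-l'|)^{-5}$. By
\eqref{e:count}, Lemma \ref{l:Szego} applies. With Lemma \ref{l:wn}, it gives
$$\log|s_V|=\sum_{l\text{ large}}m_l\big(2\log|b_l|+\langle\log|v|\rangle\big)
+2\sum_{l\text{ exceptional}}m_l\psi_l^++O(\fn\log t).$$
For large $l$, the bracket is $2(\psi_l-\ell_l)+O(\nu_l^{-1}+\epsilon)$, by Lemma
\ref{l:Bessel} and \eqref{e:kappa}. For exceptional $l$, we have
$\psi_l^+=(\psi_l-\ell_l)^++O(\log t)$. Therefore
$\log|s_V|=2\sum m_l(\psi_l-\ell_l)^++O(\fn\log t)$, and Lemma \ref{l:Y}(1) ends the proof.
\endproof

\section{Distribution of the resonances}

We reflect everything through $0$, which preserves $G$. Let $Z$ be the sum of the Dirac
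masses at the opposites of the resonances in $\C_-$, and let $\mu:=(2\pi)^{-1}\Delta H$. The
finitely many other resonances do not affect the estimates. Let $\varphi$ be a $\Cc^2$
function on $\overline\C_+$ supported in $\{t\lesssim r\}$. By \eqref{e:strip} and Cauchy's
estimates, $\log|s_V|$ and its gradient are $O(t^{d-2})$ on $\R$ for large $t$. So Green's
formula, applied after cutting off a fixed disc, gives
\begin{equation}\label{e:Green}
2\pi\langle Z-\mu,\varphi\rangle=\int_{\C_+}w\,\Delta\varphi
+O\big(r^{d-1}\|\varphi\|_{\Cc^2}\big).
\end{equation}

\medskip\noindent{\bf End of the proof of Theorem \ref{T:1}.}
We have $V|_\Sb=V_0|_\Sb+\varepsilon_0\omega_0$, and the distribution function of
$\Re V_0|_\Sb$ is differentiable almost everywhere. So $V|_\Sb$ is almost surely
non-degenerate, and $V$ is almost surely tame by Proposition \ref{p:tame}. From now on we
only use these two properties. We write $\Omega$ for the reflected domain.

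We approximate the characteristic function of $r\Omega$ at the variable scale
$$\delta(y):=\big(L+y_r\big)^{7/8},\qquad y_r:=\frac{ry}{r+y^2}\asymp\min(y,r/y).$$
It satisfies $|\delta^{(j)}(y)|\lesssim(L+y)^{7/8-j}$ for $j\leq2$, and
$\int_0^{Cr}\delta\,dy\lesssim rL^{7/8}$. For $0<y<2cr$, with $c$ small, $1_{r\Omega}$ agrees off
the boundary with a finite sum $\sum\pm1_{\{x>q_j(y)\}}$. Here $x=q_j(y)$ are the boundary
arcs, so that
$$q_j(0)=rp_j,\qquad\pm q_j'(0)=\cot\alpha_j,\qquad|q_j''|\lesssim1/r.$$
Replace each characteristic function by $\chi((x-q_j(y))/\delta(y))$, where $\chi$ is a smooth
step function increasing from $0$ to $1$ on $[-1,0]$ or on $[0,1]$, as required by the sign.
For $y>cr$, use the usual inner and outer regularizations of $1_{r\Omega}$ at scale $L^{7/8}$.
Glue the two constructions with a cut-off function of $y/r$. We obtain functions with
$$\varphi_-\leq1_{r\Omega}\leq1_{r\overline\Omega}\leq\varphi_+\quad\text{on }\C_+ .$$
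They agree with $1_{r\Omega}$ outside the $C\delta(y)$-neighbourhood of the boundary, and
$|\nabla^j\varphi_\pm|\lesssim\delta(y)^{-j}$ for $j\leq2$. Let $\varphi$ be one of them. The
description of $\mu_\MZ$ gives $\langle\mu,\varphi\rangle=\mu(r\Omega)+O(r^{d-1}L^{7/8})$. So it is
enough to show that
\begin{equation}\label{e:goal}
\int_{\C_+}w\,\Delta\varphi=-2\pi B(\Omega)r^{d-1}L+O(r^{d-1}L^{7/8}).
\end{equation}

By Proposition \ref{p:main}, the last assertion of Lemma \ref{l:wn} and \eqref{e:strip},
$$\int_{\C_+}|w+Y||\Delta\varphi|\lesssim r^{d-1}L^{5/4}
\int_0^{Cr}\frac{(1+y_r)^{1/2}}{(1+y)\,\delta(y)}\,dy\lesssim r^{d-1}L^{5/4-3/8}.$$
As $Y=0$ on $\R$, it remains to evaluate $\int\nabla Y\cdot\nabla\varphi$. We split this integral
at $y_1:=r/L$.

Consider the part $y>y_1$. By Lemma \ref{l:Y}(2), it equals
$L\int_{\C_+}\nabla G\cdot\nabla\varphi+O(r^{d-1}\log L)$. Since $\Delta G=O(r^{d-3})$, Green's
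formula gives
$$\int_{\C_+}\nabla G\cdot\nabla\varphi=-\int_{\C_+}\varphi\,\Delta G-\int_\R\varphi\,\partial_yG
=-r^{d-1}\int_{\partial\Omega\cap\C_+}\frac{\partial G}{\partial\mathbf n}\,|dz|+O(r^{d-2}L).$$

Consider the part $y<y_1$. The contribution of the $j$-th arc is, up to its sign $\pm$, the
average for the measure $\chi'(s)ds$ of the following integrals along $x=q(y):=q_j(y)+s\delta(y)$:
$$\int_0^{y_1}(\partial_xY-q'\partial_yY)\,dy
=\int_0^{y_1}(1+q'^2)\,\partial_xY\,dy+\int_0^{y_1}q''Y\,dy-q'(y_1)Y\big(q(y_1)+iy_1\big).$$
We use Lemma \ref{l:Y}(2) again. The first term is $O(r^{d-1})$. The second one is
$O(r^{d-1}L^{7/8})$, because $\int_0^{y_1}|q''|\,dy\lesssim L^{-1/8}$. The third one is
$-q_j'(0)G(p_j)r^{d-1}L+O(r^{d-1}\log L)$. Summing over $j$ gives \eqref{e:goal}.
\hfill$\square$

\medskip\noindent{\bf End of the proof of Corollary \ref{C:1}.}
On the unit circle, $\partial G/\partial\mathbf n=(d-1)g_d$. The flux of $\nabla G$ through a
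radius of angle $\theta$ is $\pm g_d'(\theta)/(d-1)$. The angle terms vanish, since the circle is
orthogonal to $\R$ and $G(0)=0$. If a sector has a side on $\R$, apply Theorem \ref{T:1} to the
interior of the union of its closure and its mirror image.
\hfill$\square$

\medskip

For Theorem \ref{T:2}, we need one more lemma. It allows Lipschitz test functions without any
logarithmic loss.

\begin{lemma}\label{l:obstacle}
Let $\Omega_1\supset\dots\supset\Omega_N$ be domains in the disc $\{|z|<R\}$, star-shaped with
respect to each point of the unit disc. Let $f_0:=0$. For $1\leq n\leq N$, let $f_n$ be real and
smooth near $\overline\Omega_n$, subharmonic on $\Omega_n$, with $|f_n-f_{n-1}|\leq1$ on
$\Omega_n$. Then, for every smooth real function $\varphi$ with $|\nabla\varphi|\leq1$,
$$\Big|\sum_{n=1}^N\int_{\Omega_n}(f_n-f_{n-1})\Delta\varphi\Big|\leq C(R)N.$$
\end{lemma}
\proof
Each domain has the form $|z|<R_n(\arg z)$ with $R_n\geq1$ uniformly Lipschitz. By regularizing
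the $R_n$ from below, we can assume that the boundaries are smooth, have bounded length, and
satisfy $z\cdot\mathbf n\geq c(R)>0$.

Let $u_n$ solve the obstacle problem
$$u_n\geq0,\qquad q_n:=\Delta(\varphi-u_n)\geq0,\qquad u_nq_n=0\ \text{ in }\Omega_n,\qquad
u_n=0\ \text{ on }\partial\Omega_n .$$
It belongs to $W^{2,p}(\Omega_n)$ for all $p<\infty$, see \cite[Chapter IV]{KS}. Extend it by $0$
and put $u_{N+1}:=0$. By the maximum principle, $u_n\geq u_{n+1}$.

Let $p_n:=-\partial u_n/\partial\mathbf n\geq0$ and $g:=\varphi-u_n$. Rellich's identity reads
$$\int_{\partial\Omega_n}\Big((z\cdot\nabla g)\frac{\partial g}{\partial\mathbf n}
-\frac12(z\cdot\mathbf n)|\nabla g|^2\Big)=\int_{\Omega_n}(z\cdot\nabla g)\,q_n .$$
On the boundary, $\nabla g=\nabla\varphi+p_n\mathbf n$. So the left integrand is
$\frac12(z\cdot\mathbf n)p_n^2+O(1+p_n)$. Where $q_n>0$, the function $u_n$ attains its minimum, and
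hence $|\nabla g|\leq1$. So the right-hand side is at most $R\int q_n$. Moreover,
$\int q_n=\int_{\partial\Omega_n}\partial g/\partial\mathbf n\lesssim1+\int p_n$. We deduce that
$\int p_n^2\lesssim1+\int p_n$, and then that $\int p_n+\int q_n\lesssim1$.

With $g_n:=f_n-f_{n-1}$, Green's formula gives
$$\int_{\Omega_n}g_n\Delta\varphi=\int_{\Omega_n}g_nq_n-\int_{\partial\Omega_n}g_np_n
+\int_{\Omega_n}u_n\Delta g_n .$$
The first two terms are bounded. The sum over $n$ of the last one equals
$\sum_n\int(u_n-u_{n+1})\Delta f_n\geq0$. This proves the lower bound. The upper bound follows
by changing $\varphi$ into $-\varphi$.
\endproof

\noindent{\bf End of the proof of Theorem \ref{T:2}.}
By Proposition \ref{p:tame}, we can assume that $V$ is tame. We first prove that, for $r\geq2$,
\begin{equation}\label{e:Lip}
|\langle Z-\mu,\varphi\rangle|\lesssim r^{d-1}L\quad\text{if }
\operatorname{supp}\varphi\subset\{t\lesssim r\}\text{ and }|\nabla\varphi|\leq1/r .
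\end{equation}
By a dyadic partition of unity, we can assume that $r$ is large and that $\varphi$ is real and
supported in $\{r/2\leq t\leq2r\}$. Both $Z$ and $\mu$ have mass $O(r^d)$ on $\{t\leq4r\}$, so
we may change $\varphi$ by $O(L/r)$ there. We replace it by $\varphi_1*\vartheta$. Here $\varphi_1$
is the regularization of $\varphi$ at scale $L$, so $|\Delta\varphi_1|\lesssim1/(rL)$, and
$\vartheta$ is a smooth probability density supported in $\{|\zeta-3i|<1\}$.

Write $\widetilde f(\lambda):=\int f(\lambda+\zeta)\vartheta(\zeta)$. By \eqref{e:Green} and
\eqref{e:strip},
$$2\pi\langle Z-\mu,\varphi_1*\vartheta\rangle=\int_{\C_+}\widetilde w\,\Delta\varphi_1+O(r^{d-1}).$$
For $1\leq n\leq30r$ and large constants $C_1,C_2$, put
$$\Omega_n:=\big\{\lambda\in\C_+:\ r/4<t<C_1r,\ \nu^*(\lambda)>n+C_2\big\}.$$
The function $\widetilde w_n$ is subharmonic on $\Omega_n$. By Lemma \ref{l:wn}, we have
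$|\widetilde w_n-\widetilde w_{n-1}|\lesssim r^{d-2}L$ on $\Omega_n$. The same lemma gives, on the
support of $\varphi_1$ in $\C_+$,
$$\widetilde w=\sum_n1_{\Omega_n}(\widetilde w_n-\widetilde w_{n-1})
+O\big(r^{d-2}L^2\sqrt{r/y}\big).$$
The integral of the error against $|\Delta\varphi_1|$ is $O(r^{d-1}L)$.

In the conformal coordinate $\log(\lambda/r)=s+i\theta$, we have $|\nabla\varphi_1|\lesssim1$ and
$$\Omega_n=\{0<\theta<\pi,\ s_n(\theta)<s<\log C_1\}.$$
The functions $s_n$ are bounded and Lipschitz, uniformly in $n$, $r$ and $C_1$. For $C_1$ large,
the $\Omega_n$ are therefore star-shaped with respect to the unit disc centered at
$\log C_1-2+i\pi/2$. Lemma \ref{l:obstacle} bounds the main term by $O(r\cdot r^{d-2}L)$. This
proves \eqref{e:Lip}.

After rescaling, \eqref{e:Lip} is the upper bound for $\gamma=1$. If $\gamma<1$, regularize the
test function at scale $\eta:=L/(4r)$. This changes it by $O(\eta^\gamma)$ and produces a function
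with Lipschitz constant $O(\eta^{\gamma-1})$. The upper bound follows.

Finally, let $V$ be any bounded potential and suppose that $\Omega$ meets $\R$. Take non-zero
smooth functions $\chi_1,\chi_2\geq0$, with $\chi_1$ compactly supported in
$\Omega\cap\R\setminus\{0\}$, $\chi_2$ supported in $[-1,1]$ and $\chi_2(0)=1$. The function
$\varphi:=\eta^\gamma\chi_1(x)\chi_2(y/\eta)$ has bounded $\Cc^\gamma$ norm. For $r$ large, it is
supported in $\Omega$, and $\langle\mu_{V,r},\varphi\rangle=0$ by \eqref{e:strip}. The part of
$\mu_\MZ$ carried by $\R$ gives $\langle\mu_\MZ,\varphi\rangle\gtrsim\eta^\gamma$. This is the lower
bound.
\hfill$\square$

\end{document}
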